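\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bR}{{\bf R}}
\newcommand{\F}{{\mathbb F}}

\begin{document}
\title{Multicast Capacity Regions of Networks\\ with Three Sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source in a network of noiseless links may hold a separate message for each subset of the sinks. With two sinks the
achievable rates are given by minimum cuts. With three sinks they have been known only for special topologies or special
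sets of messages. We classify the three-sink problem for every set of messages. If no message is private, the capacity
region of any acyclic network is given by the cut-set bounds and one new inequality, which comes from partitioning the
nodes into five parts, and linear codes achieve it. If one sink has a private message and some message is wanted by both
other sinks, then every single-source problem, with any number of sinks, reduces to this one, and membership in the
capacity region is undecidable. In the remaining cases the cut-set bounds are tight. Thus each three-sink message set
can be handled either in polynomial time or by no algorithm at all. The classification extends to any number of sinks,
with one family of message sets left open.
\end{abstract}

\section{Introduction}

Network coding is best understood when a source has a single message and every sink wants it. In general the source
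holds several messages, each meant for its own group of sinks. We call the groups that have a message the {\it message
set}, and the rates that a network can sustain for these messages its {\it multicast capacity region}. With three sinks
there can be three private messages, three messages for pairs of sinks, and one message for all three.

For a single message the capacity is the smallest of the minimum cuts between the source and a sink \cite{ACLY}. Minimum
cuts also give the region when some sinks want everything and the others want disjoint messages \cite{KM}, and for every
network with two sinks \cite{EF,NY,RW}. Grokop and Tse \cite{GT} took up the case of three sinks. They found the region
of the combination network, whose intermediate nodes only copy, and showed that it describes the exchanges of rate that
are possible on every three-receiver broadcast channel. They left general three-sink networks as an open problem. Later
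work has given outer bounds for general networks \cite{SLC} and exact regions for further combination networks
\cite{Tian,SPD,SV}.

A small example shows what minimum cuts miss. Join the source to three relays by edges of capacity 2. Join the $i$th
relay to the $i$th sink by an edge of capacity 2 and to a hub by an edge of capacity 1. Join the hub to each sink by an
edge of capacity 3. Suppose each pair of sinks wants a message of rate $r$. The minimum cut is 4 to one sink and 5 to two
sinks, so the cuts allow $r=5/3$. It is easy to reach $r=3/2$. Each relay passes one of its two bits to the hub, which
delivers one bit of every message to every sink. The other bit of each relay carries half a bit of each message that its
sink wants. No code does better. The three cuts around the sinks have total capacity 12 and count each message twice, and
it turns out that the capacity 3 entering the hub can be subtracted from this total. Hence $6r\le 9$.

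Is a correction of this kind all that is ever needed? When there are no private messages the answer is yes, for every
topology. Each sink may then remain ignorant of one message. A linear code leaves each sink blind to some subspace of the
source symbols, and all we need is that the three subspaces be small and linearly independent. If any linear code has
this property then a generic one does. We determine when this happens, and we prove that nonlinear codes gain nothing.

Now suppose instead that two sinks want one message and the third sink wants another. The first two sinks must learn the
{\it same} part of the data, which a generic code will not arrange. Can a single requirement of this sort be much
trouble? It can be as much trouble as any number of requirements. Every single-source network, with any number of sinks
and messages, can be embedded in a network with three sinks and two messages without changing what is achievable. It
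follows that no algorithm decides membership in the capacity region.

There are several earlier hardness results. Scalar linear solvability is NP-hard for general demands \cite{LL}, and exact
solvability is undecidable \cite{Li}. Chan and Grant \cite{CG} embedded the entropy cone in single-source networks with
many sinks. Kamath, Anantharam, Tse and Wang \cite{KATW} reduced exact solvability of multiple-unicast networks to two
sources and two sinks, and Fahim and Cadambe \cite{FC} treated the case in which one of these sinks knows the unwanted
message. Our reduction borrows their idea of merging many sinks into a few, and it uses the butterfly of Dougherty and
Zeger \cite{DZ}. It differs in having one source and in preserving the vanishing-error capacity region. The undecidable
problem from which we start is due to Yashfe \cite{Yashfe}.

In this paper we prove these two results and show that, together with the known cut-set cases, they cover every
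three-sink message set. Sections 2 and 3 give the notation and the model, and section 4 states the results. Sections 5 to
7 contain the proofs. Supporting lemmas are collected in the appendix.

\section{Preliminary Notation}

Subsets of sinks are written $\cI,\cJ$, and braces are dropped in examples, so that $W_{13}$ is the message for sinks 1
and 3 and $R_{13}$ is its rate. Bold letters denote tuples or matrices. For a list of random variables $B_1,B_2,\dots$ we
write $B_{<k}=(B_1,\dots,B_{k-1})$. Logarithms are to base 2. The entropy vector of finite random variables
$V_1,\dots,V_m$ is the function $S\mapsto H(V_S)$ on nonempty subsets of $\{1,\dots,m\}$. The closure of the set of such
vectors is denoted $\overline\Gamma{}_m^*$. It is a convex cone \cite{ZY}.

\section{Problem Setup}

A {\it network} $\cN$ consists of a finite acyclic directed graph with edge capacities $C_e\ge0$, a source $s$ with no
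incoming edges, sinks $t_1,\dots,t_L$ with no outgoing edges, and a message set $\cM$. The members of $\cM$ are nonempty
subsets of $\{1,\dots,L\}$.

In a code of block length $n$ and rate vector $\bR=(R_\cI)_{\cI\in\cM}$, the messages $W_\cI$ are independent and uniform
on sets of size $\lfloor 2^{nR_\cI}\rfloor$. The signal on edge $e$ takes at most $2^{nC_e}$ values. It is a function of
the messages if $e$ leaves $s$, and of the signals entering the tail of $e$ otherwise. From the tuple $Y_i$ of signals
that it receives, sink $i$ estimates each $W_\cI$ with $i\in\cI$. The code is {\it linear} if its alphabets are vector
spaces over a finite field and its encoding maps are linear.

\begin{definition}
A rate vector is achievable if there are codes with that rate vector whose error probability tends to zero as
$n\to\infty$. The capacity region $\cC(\cN)$ is the closure of the set of achievable vectors.
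\end{definition}

\noindent As usual, lowering the rates of an achievable vector keeps it achievable.

\begin{definition}
For a nonempty set $\cJ$ of sinks, $\mu_\cJ$ is the least total capacity of the edges entering a set of nodes that
contains these sinks but not $s$. The cut-set region consists of the nonnegative $\bR$ with
$\sum_{\cI:\,\cI\cap\cJ\ne\emptyset}R_\cI\le\mu_\cJ$ for all $\cJ$.
\end{definition}

\noindent The cut-set region always contains $\cC(\cN)$. The next definition makes precise the correction used in the
introduction.

\begin{definition}\label{def:shared}
A {\it shared cut} for sinks 1, 2 and 3 is a partition of the nodes into $\cV_0,\cV_1,\cV_2,\cV_3,\cV_*$ with $s\in\cV_0$
and $t_i\in\cV_i$ for $i=1,2,3$. The part $\cV_*$ may be empty. An edge $e$ has the weight $w_e$ shown below, where the
row gives its tail and the column its head.
\[
\begin{array}{c|ccccc}
 &\cV_0&\cV_1&\cV_2&\cV_3&\cV_*\\ \hline
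\cV_0&0&1&1&1&2\\
\cV_1&0&0&1&1&1\\
\cV_2&0&1&0&1&1\\
\cV_3&0&1&1&0&1\\
\cV_*&0&0&0&0&0
\end{array}
\]
The value of the shared cut is $\sum_e w_eC_e$. The least value of a shared cut is denoted $\kappa$.
\end{definition}

\noindent Equivalently, the value is the sum of the capacities entering the three sets $\cV_i\cup\cV_*$, minus the
capacity entering $\cV_*$.

\begin{example}\label{exm:hub}
In the network of the introduction, put the $i$th relay in $\cV_i$ and the hub in $\cV_*$. The value is
$3\cdot2+3\cdot1=9$.
\end{example}

We will describe some networks in terms of links. A {\it link} that {\it sees} certain signals is a new edge, together
with feeding edges of just enough capacity to bring those signals to its tail. A link that sees the source has tail $s$.
Nodes see signals in the same way. In any code a link carries a function of what it sees, and every function that fits
its capacity is allowed.

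\begin{example}\label{exm:comb}
The {\it combination network} with parameter $\bR^*$ has, for each nonempty set $\cJ$ of sinks, a link of capacity
$R^*_\cJ$ that sees the source and is seen by the sinks in $\cJ$. For $L=3$, put the head of the $i$th private link in
$\cV_i$ and the heads of the other links in $\cV_*$. The value is
$R_1^*+R_2^*+R_3^*+2(R_{12}^*+R_{13}^*+R_{23}^*+R_{123}^*)$. This is the right side of the eleventh inequality of
\cite{GT}, the one that required a separate argument there.
\end{example}

\begin{definition}
A message set is
\begin{enumerate}
\item {\it wide} if it has members $\cI$ and $\cJ$ with $|\cI\setminus\cJ|\ge2$;
\item {\it two-level} if, for some set $\cal K$, each member is $\cal K$ or $\cal K$ with one sink added;
\item {\it all-but-one of order $p$} if, for some set $\cal U$, each member is $\cal U$ or $\cal U$ with one sink
omitted, and exactly $p$ members are of the second kind.
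\end{enumerate}
\end{definition}

\noindent The {\it membership problem} for $\cM$ is to decide whether $\bR\in\cC(\cN)$, given a network $\cN$ with
message set $\cM$ and integer capacities, and an integer vector $\bR$.

\section{Results}

\begin{theorem}\label{thm:shared}
Let $L=3$ and $\cM=\{12,13,23,123\}$. The capacity region of any network is the set of nonnegative $\bR$ satisfying
\begin{equation}\label{eqn:region}
\begin{aligned}
R_{12}+R_{13}+R_{123}&\le\mu_1,\\
R_{12}+R_{23}+R_{123}&\le\mu_2,\\
R_{13}+R_{23}+R_{123}&\le\mu_3,\\
R_{12}+R_{13}+R_{23}+R_{123}&\le\min\{\mu_{12},\mu_{13},\mu_{23},\kappa/2\}.
\end{aligned}
\end{equation}
Linear codes achieve this region.
\end{theorem}

The bound involving $\kappa$ is related to the generalized cut-set bounds of \cite{GT,SLC}. Its particular feature is
that an edge from $\cV_i$ to $\cV_*$ is charged only once, although it lies in two of the three cuts. This saving comes
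from the order in which signals are computed.

\begin{theorem}\label{thm:hard}
Let $\cM$ be wide. From any network $\cN$, with any number of sinks and any message set, and any rate vector $\bR$, one
can construct a network $\cN'$ with message set $\cM$ and a rate vector $\bR'$ such that
\[
\bR\in\cC(\cN)\quad\text{if and only if}\quad\bR'\in\cC(\cN').
\]
The graph of $\cN'$ depends only on $\cM$ and on the graph and message set of $\cN$. Its capacities and the entries of
$\bR'$ are integer linear forms in $\bR$ and the capacities of $\cN$. Moreover, the membership problem for $\cM$ is
undecidable.
\end{theorem}

The smallest wide message sets are $\{3,12\}$ and $\{3,123\}$. So three sinks and two messages suffice, even when one
sink wants everything that the other two want.

\begin{theorem}\label{thm:class}
For any number of sinks, every message set that is not wide is two-level or all-but-one.
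\begin{enumerate}
\item The capacity region equals the cut-set region for every network if and only if the message set is two-level or
all-but-one of order at most two.
\item For an all-but-one message set of order three, the capacity region is the part of the cut-set region in which the
sum of the rates is at most $\kappa/2$. Here $\kappa$ refers to the three omitted sinks.
\end{enumerate}
\end{theorem}

Tightness of the cut-set bounds is known for two-level message sets \cite{KM} and for two sinks \cite{EF,NY,RW}. We do
not determine the region for all-but-one message sets of order four or more. They are the only message sets left open by
theorems \ref{thm:hard} and \ref{thm:class}, and they need at least four sinks. For three sinks the picture is therefore
complete.

\begin{corollary}\label{cor:three}
After the sinks are relabeled, every three-sink message set appears in the following table.
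\begin{center}
\begin{tabular}{|l|l|}
\hline
message set & capacity region\\ \hline\hline
subset of $\{1,2,3\}$, $\{1,12,13\}$ or $\{1,2,12\}$ & the cut-set region\\ \hline
subset of $\{12,13,23,123\}$ & given by (\ref{eqn:region})\\ \hline
superset of $\{3,12\}$ or $\{3,123\}$ & membership undecidable\\ \hline
\end{tabular}
\end{center}
In the first two rows the membership problem is solvable in polynomial time.
\end{corollary}

The proof also shows why the results of \cite{GT} do not generalize in either of the two natural directions. Following
\cite{GT}, the {\it $\bR^*$-multicast region} is the set of rate vectors common to the capacity regions of all
$L$-receiver broadcast channels whose capacity region contains $\bR^*$.

\begin{corollary}\label{cor:more}
\begin{enumerate}
\item For each wide message set there is a graph for which no finite list of linear inequalities in the rates and
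capacities describes the capacity region for all choices of capacities. For some capacities on this graph, linear codes
do not achieve the capacity region.
\item No algorithm decides, given $L$ and integer vectors $\bR$ and $\bR^*$, whether $\bR$ lies in the $\bR^*$-multicast
region.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem \ref{thm:shared}}

The direct part follows the algebraic method of \cite{KM}. We express the success of a linear code as a rank condition
and use a minimax theorem to show that only cuts and shared cuts can make it fail. The converse part bounds arbitrary
codes by the value of a shared cut.

\subsection{Direct Part}\label{sec:direct}

Let $\bR$ satisfy (\ref{eqn:region}) and fix $\epsilon>0$. For large $k$ we have $\lfloor kC_e\rfloor\ge(1-\epsilon)kC_e$
on every edge, so the rates $\lfloor(1-\epsilon)kR_\cI\rfloor$ and capacities $\lfloor kC_e\rfloor$ also satisfy
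(\ref{eqn:region}). A code over $\F_q$ with these numbers of symbols can be repeated $\lfloor n/(k\log q)\rfloor$ times
within block length $n$. It is therefore enough to treat integer rates and capacities, with one field symbol per unit. We
split each edge into parallel edges of unit capacity and call the resulting edge set $E$.

Write $r_1=R_{23}$, $r_2=R_{13}$, $r_3=R_{12}$, and let $R$ be the sum of all four rates. The source starts with a vector
in $\F_q^R$. We view its coordinates as signals on a set $\Sigma$ of $R$ formal edges entering $s$. For $e\in E$ and
$f\in\Sigma\cup E$, write $f\to e$ if $f$ enters the tail of $e$. Coefficients $x_{ef}$ and $x_{ee}\ne0$ define a linear
code through the equations
\begin{equation}\label{eqn:local}
x_{ee}z_e+\sum_{f\to e}x_{ef}z_f=0\qquad(e\in E),
\end{equation}
where $z_f$ is the signal on $f$. Let $N_i\subseteq\F_q^R$ be the kernel of the map from the source vector to $Y_i$. We
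will choose the coefficients so that
\begin{itemize}
\item[(A)] $\dim N_i\le r_i$ for $i=1,2,3$;
\item[(B)] the sum $N_1+N_2+N_3$ is direct.
\end{itemize}
These properties suffice. By extending bases of the $N_i$ we can write
$\F_q^R=N_0'\oplus N_1'\oplus N_2'\oplus N_3'$ with $N_i'\supseteq N_i$ and $\dim N_i'=r_i$ for $i=1,2,3$. The source
places $W_{123}$ in $N_0'$, and places in $N_i'$ the message that sink $i$ does not want. Sink $i$ learns the source
vector modulo $N_i$, so it recovers the other three messages.

For now regard the coefficients as indeterminates over $\mathbb Q$. As $\mu_i\ge R-r_i$, there are $R-r_i$ edge-disjoint
paths from $s$ to $t_i$. Routing distinct source symbols along them is one choice of coefficients. Hence some minor of
order $R-r_i$ of the transfer matrix to sink $i$ is not identically zero. This will give (A).

For (B), let each $z_f$ be a vector of length two, as though the code were run on two source vectors at once. Put
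\[
\ell_1(a,b)=a,\qquad \ell_2(a,b)=b,\qquad \ell_3(a,b)=a+b .
\]
To the equations (\ref{eqn:local}) add
\begin{equation}\label{eqn:sinkrows}
y_e\,\ell_i(z_e)=0\qquad(e\text{ entering }t_i,\ i=1,2,3),
\end{equation}
with new indeterminates $y_e$. Let $\bf\Phi$ be the matrix of this system in the unknowns $(z_f)_{f\in\Sigma\cup E}$.
Source vectors ${\bf a}\in N_1$ and ${\bf b}\in N_2$ with ${\bf a}+{\bf b}\in N_3$ produce a solution of the system. So
(B) holds whenever $\bf\Phi$ has full column rank.

\begin{lemma}\label{lem:rank}
With indeterminate coefficients, $\bf\Phi$ has full column rank.
\end{lemma}

\begin{proof}
Add a zero row beneath each row (\ref{eqn:sinkrows}). Then $\bf\Phi$ consists of $2\times2$ blocks, each a constant
matrix times an indeterminate that appears in no other block. We check the condition of lemma \ref{lem:IM} in the
appendix.

Take any subspaces $Q_f\subseteq{\mathbb Q}^2$, for $f\in\Sigma\cup E$. Put $S_{t_i}=\ker\ell_i$ for $i=1,2,3$. For every
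other node $v$, let $S_v$ be the sum of the $Q_f$ over the edges entering $v$, including the formal edges if $v=s$. The
condition to be checked is
\begin{equation}\label{eqn:hall}
\sum_{e=(u,v)\in E}\big[\dim(Q_e+S_u)-\dim Q_e+\pi_e\big]\ \ge\ \sum_{f\in\Sigma}\dim Q_f ,
\end{equation}
where $\pi_e=\dim\ell_i(Q_e)$ if $v=t_i$, and $\pi_e=0$ at all other nodes. Define
\[
d(S,S')=\dim S-\dim(S\cap S').
\]
The bracket in (\ref{eqn:hall}) equals $d(S_u,Q_e)+\pi_e$, and this is at least $d(S_u,S_v)$. Indeed, if $\pi_e=0$ then
$Q_e\subseteq S_v$. If $\pi_e=1$ then $S_v$ has codimension one, so $d(S_u,S_v)\le1$. The right side of
(\ref{eqn:hall}) is at most $R\dim S_s$. It remains to show
\begin{equation}\label{eqn:labels}
\sum_{(u,v)\in E}d(S_u,S_v)\ \ge\ R\dim S_s .
\end{equation}
This is trivial if $S_s=0$.

Suppose $S_s$ is a line. It differs from at least two of the three lines $\ker\ell_i$, say those with indices $i$ and
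$j$. The set $\{v:S_s\not\subseteq S_v\}$ contains $t_i$ and $t_j$ but not $s$. Every edge entering it has
$d(S_u,S_v)\ge1$. So the left side of (\ref{eqn:labels}) is at least $\mu_{ij}\ge R$.

Suppose $S_s={\mathbb Q}^2$. Put $v$ in $\cV_0$ if $S_v={\mathbb Q}^2$, in $\cV_*$ if $S_v=0$, in $\cV_2$ if
$S_v=\ker\ell_2$, in $\cV_3$ if $S_v=\ker\ell_3$, and in $\cV_1$ if $S_v$ is any other line. This is a shared cut, and
every edge $e=(u,v)$ has $w_e\le d(S_u,S_v)$. So the left side of (\ref{eqn:labels}) is at least $\kappa\ge2R$.
\end{proof}

Multiply together a nonzero maximal minor of $\bf\Phi$, the three minors found above, and all the $x_{ee}$. Clear
denominators, which are products of the $x_{ee}$. The result is a nonzero polynomial with integer coefficients. Choose an
integer point at which it does not vanish and a prime $q$ that does not divide its value. Reducing modulo $q$ gives a
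code with properties (A) and (B).

\subsection{Converse Part}\label{sec:converse}

Apart from the term $\kappa/2$, the inequalities (\ref{eqn:region}) are cut-set bounds. It costs nothing to allow private
messages in the remaining bound, so we prove
\begin{equation}\label{eqn:seven}
R_1+R_2+R_3+2(R_{12}+R_{13}+R_{23}+R_{123})\le\kappa .
\end{equation}

Fix a shared cut and a code. Order the edges so that $f$ precedes $e$ whenever $f$ enters the tail of $e$. Let
${\bf B}=(B_1,B_2,\dots)$ list, in this order, the signals on the edges that enter $\cV_*$ from outside. Let ${\bf A}_i$
consist of the signals on the edges that enter $\cV_i$ from outside $\cV_i\cup\cV_*$.

We claim that the signal on an edge $e$ with tail in $\cV_i\cup\cV_*$ is a function of ${\bf A}_i$ and of those $B_k$
that precede $e$. This follows by induction along the order. An edge entering the tail of $e$ either has its own tail in
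$\cV_i\cup\cV_*$, or belongs to ${\bf A}_i$, or is an earlier $B_k$.

The claim has two consequences. First, $Y_i$ is a function of $({\bf A}_i,{\bf B})$. Second, if $B_k$ leaves $\cV_i$ then
$I({\bf A}_i;B_k|B_{<k})=H(B_k|B_{<k})$. The chain rule therefore gives
\begin{equation}\label{eqn:saving}
H({\bf A}_i|{\bf B})\le H({\bf A}_i)-\sum_{k:\,B_k\text{ leaves }\cV_i}H(B_k|B_{<k}).
\end{equation}

Let $\bf W$ be the tuple of all messages, ${\bf W}'$ the tuple of non-private messages, and ${\bf W}^{(i)}$ the tuple
wanted by sink $i$. Write $w_k$ for the weight of the edge carrying $B_k$. Along a sequence of codes with vanishing
error,
\begin{align*}
H({\bf W})+H({\bf W}')
&\le 2H({\bf B})+H({\bf W}|{\bf B})+H({\bf W}'|{\bf B})\\
&\le 2H({\bf B})+\sum_{i=1}^3H({\bf W}^{(i)}|{\bf B})\\
&\le 2H({\bf B})+\sum_{i=1}^3H({\bf A}_i|{\bf B})+o(n)\\
&\le \sum_{i=1}^3H({\bf A}_i)+\sum_k w_kH(B_k|B_{<k})+o(n)\\
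&\le n\sum_e w_eC_e+o(n).
\end{align*}
The second step is lemma \ref{lem:shearer} in the appendix, the third is Fano's inequality, and the fourth is
(\ref{eqn:saving}). The last holds because the ${\bf A}_i$ and $\bf B$ occupy disjoint sets of edges, and the edges of
${\bf A}_i$ have weight one. Dividing by $n$ and minimizing over shared cuts proves (\ref{eqn:seven}). \qed

\section{Proof of Theorem \ref{thm:hard}}

The idea is to pass each message of $\cN$ along a chain of butterflies, one for each sink that wants it. In each
butterfly the message is added to a fresh key, and the old sink must remove the message to recover the key. Two of the
new sinks check all the keys at once. The third checks that the messages really travel along the chains.

Choose $\cI',\cJ'\in\cM$ with $|\cI'\setminus\cJ'|\ge2$. Number the new sinks so that $1,2\in\cI'\setminus\cJ'$ and
$3\in\cJ'$. Call the two corresponding messages $A$ and $B$. Thus sinks 1 and 2 want $A$ but not $B$, while sink 3 wants
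$B$ and possibly $A$.

In the rest of this section $\cI$ ranges over the message set of $\cN$, and $Y_i$ refers to the sinks of $\cN$. Number
the pairs $(i,\cI)$ with $i\in\cI$ as $(i(j),\cI(j))$ for $j=1,\dots,N$. Put
\[
\rho_j=R_{\cI(j)},\qquad\alpha=\sum_j\rho_j,\qquad\beta=\sum_\cI R_\cI .
\]
The vector $\bR'$ gives rate $\alpha$ to $A$, rate $\beta$ to $B$, and rate zero to all other messages. The network
$\cN'$ consists of a new source, new sinks, a copy of $\cN$ whose source and sinks now serve as relays, and the following
links.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
link & capacity & sees\\ \hline\hline
$K$ & $\alpha$ & the new source\\ \hline
$D_\cI$ & $R_\cI$ & the new source\\ \hline
$Z_j$ & $\rho_j$ & $K$ and the previous link in its chain\\ \hline
$G_j$ & $\rho_j$ & $Z_j$ and $Y_{i(j)}$\\ \hline
\end{tabular}
\end{center}
The {\it chain} of $\cI$ is $D_\cI$ followed by the $Z_j$ with $\cI(j)=\cI$, in increasing order of $j$. Write
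${\bf D}=(D_\cI)$ and ${\bf G}=(G_j)$, and let $\bf Z$ be the tuple of last links of the chains.

The old source sees $\bf D$. New sink 1 sees $K$, new sink 2 sees $\bf G$, and new sink 3 sees $K$ and $\bf Z$. Any
further new sink is joined to the new source by an edge of capacity $\alpha+\beta$. This network is acyclic and has the
form stated in the theorem.

\subsection{Direct Part}

Suppose $\bR\in\cC(\cN)$. Take a code for $\cN$ with small error probability and rates at most $\bR$ but arbitrarily
close to it. Identify each message alphabet with a cyclic group. Let $B=(W_\cI)$ and $A=(K_1,\dots,K_N)$, where $K_j$ is
uniform on the group of $W_{\cI(j)}$. Send
\[
K=A,\qquad D_\cI=W_\cI,\qquad Z_j=W_{\cI(j)}+K_j,\qquad G_j=Z_j-\hat W_j ,
\]
where the given code runs on the copy of $\cN$ and $\hat W_j$ is the estimate of $W_{\cI(j)}$ formed from $Y_{i(j)}$. The
link $Z_j$ obtains $W_{\cI(j)}$ from the previous link of its chain, removing a key if necessary. Sink 1 receives $A$.
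Sink 3 receives $A$ and removes the keys from $\bf Z$ to get $B$. Sink 2 receives ${\bf G}=A$ whenever the given code
makes no error. Hence $\bR'\in\cC(\cN')$.

\subsection{Converse Part}\label{sec:hardconverse}

Suppose $\bR'\in\cC(\cN')$ and fix $\epsilon>0$. By Fano's inequality there is a code, of some block length $n$, for
which $\gamma=n\epsilon$ satisfies
\begin{gather*}
H(A)\ge n\alpha-\gamma,\qquad H(B)\ge n\beta-\gamma,\\
H(A|K)\le\gamma,\qquad H(A|{\bf G})\le\gamma,\qquad H(B|K,{\bf Z})\le\gamma .
\end{gather*}
We show that the signals $D_\cI$ can serve as messages for $\cN$.

Each of $K$ and $\bf G$ has entropy at most $n\alpha$ and has mutual information at least $n\alpha-2\gamma$ with $A$. So
$H(K|A)\le2\gamma$, $H({\bf G}|A)\le2\gamma$ and $H({\bf G})\ge n\alpha-2\gamma$. It follows that
\begin{equation}\label{eqn:keys}
H({\bf G}|K)\le3\gamma,\qquad H(G_j)\ge n\rho_j-2\gamma .
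\end{equation}
Since $A$ and $B$ are independent, $H(B|K)\ge H(B)-H(K|A)\ge n\beta-3\gamma$. Therefore
$H({\bf Z}|K)\ge n\beta-4\gamma$. Given $K$, each link of a chain is a function of the previous one, and the chains have
total capacity $\beta$. Hence
\begin{equation}\label{eqn:data}
H({\bf D}|K)\ge n\beta-4\gamma,\qquad I({\bf D};K)\le4\gamma,\qquad H(Z_j|K)\ge n\rho_j-4\gamma .
\end{equation}

Fix $j$ and abbreviate $D=D_{\cI(j)}$ and $Y=Y_{i(j)}$. As $Z_j$ is a function of $(D,K)$,
\begin{equation}\label{eqn:DfromZ}
H(D|Z_j,K)=H(D|K)-H(Z_j|K)\le4\gamma .
\end{equation}
As $Y$ is a function of $\bf D$, (\ref{eqn:keys}) and (\ref{eqn:data}) give
\[
I(G_j;Y)\le I({\bf G};{\bf D})\le I(K;{\bf D})+H({\bf G}|K)\le7\gamma ,
\]
and so $H(G_j|Y)\ge n\rho_j-9\gamma$. As $G_j$ is a function of $(Z_j,Y)$,
\begin{equation}\label{eqn:ZfromG}
H(Z_j|G_j,Y)=H(Z_j|Y)-H(G_j|Y)\le9\gamma .
\end{equation}
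Combining (\ref{eqn:keys})--(\ref{eqn:ZfromG}),
\begin{equation}\label{eqn:decodable}
\begin{aligned}
H(D|Y)&=I(D;K|Y)+H(D|K,Y)\\
&\le I({\bf D};K)+H(G_j|K)+H(Z_j|G_j,Y)+H(D|Z_j,K)\le20\gamma .
\end{aligned}
\end{equation}

By (\ref{eqn:data}) and the link capacities, $H(D_\cI)\ge nR_\cI-4\gamma$ and
$\sum_\cI H(D_\cI)-H({\bf D})\le4\gamma$. By (\ref{eqn:decodable}), $I(D_\cI;Y_i)\ge nR_\cI-24\gamma$ whenever $i\in\cI$.
Apply lemma \ref{lem:marton} in the appendix to the copy of $\cN$, with $U_\cI=D_\cI$. It shows that the vector with
entries $\max\{0,R_\cI-28\epsilon\}$ lies in $\cC(\cN)$. Letting $\epsilon\to0$ gives $\bR\in\cC(\cN)$.

\subsection{Undecidability}

Yashfe \cite[Theorem 1]{Yashfe} proved that no algorithm decides, given $m$ and an integer vector $h$, whether
$h\in\overline\Gamma{}_m^*$. Every such $h$ in the cone satisfies $0\le h(S)\le h(\{1,\dots,m\})$ for all $S$, which is
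easy to test. If the test is passed, lemma \ref{lem:entropy} in the appendix constructs a network $\cN_h$ and a vector
$\bR_h$, with integer data, such that $h\in\overline\Gamma{}_m^*$ if and only if $\bR_h\in\cC(\cN_h)$. The reduction above
turns this into an instance of the membership problem for $\cM$. That problem is therefore undecidable. \qed

\section{Proof of Theorem \ref{thm:class} and the Corollaries}

\subsection{Theorem \ref{thm:class}}

The first assertion is lemma \ref{lem:families} in the appendix. In the achievability arguments below we scale to integer
rates and capacities as in section \ref{sec:direct}, and we write $R$ for the sum of the rates.

Consider an all-but-one message set of order three, with omitted sinks 1, 2 and 3. The other sinks in $\cal U$ want every
message. The proof in section \ref{sec:converse} applies with these sinks treated as ordinary nodes. So does the proof of
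lemma \ref{lem:rank}. For each of these sinks the cut-set bound supplies $R$ edge-disjoint paths, and hence a minor of
order $R$ of its transfer matrix that is not identically zero. Including these minors in the product at the end of
section \ref{sec:direct} lets these sinks decode everything. This proves part 2.

If the order is $p\le2$, add $3-p$ new sinks, each joined to the source by an edge of capacity $2R$. Let them want all
existing messages, and regard each as the omitted sink of a new message of rate zero. Then $\kappa\ge2R$, and all cut-set
bounds involving a new sink hold. By part 2, the cut-set region of the original network is achievable.

For a two-level message set we recall the argument for the result of \cite{KM}. Give absent messages rate zero. Add a
node $t$, with an edge of capacity $R_{{\cal K}\cup\{i\}}$ from each sink $i\notin{\cal K}$ and an edge of capacity
$R_{\cal K}$ from $s$. The cut-set bounds imply that the minimum cut from $s$ to $t$, and from $s$ to each sink in
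$\cal K$, is at least $R$. So a linear multicast code delivers a source vector of $R$ symbols to all these nodes. The $R$
symbols entering $t$ are an invertible linear function of that vector. The source chooses the vector so that these
symbols are the messages themselves, and then every sink obtains what it wants.

It remains to see that the cut-set region is not the answer in any other case. For a wide message set it cannot be,
since membership would then be decidable. For an all-but-one message set of order at least three, place three omitted
sinks in the network of example \ref{exm:hub}, and join all other sinks to the source by edges of capacity 5. Give rate
$5/3$ to the three messages that omit these sinks and rate zero to the rest. This vector is in the cut-set region. It
violates (\ref{eqn:seven}), because $\kappa\le9$. \qed

\subsection{Corollary \ref{cor:three}}

Suppose a three-sink message set is not in the last row. A private message for one sink then excludes both messages that
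are wanted by the other two sinks. According as there are no, one, two or three private messages, the set is contained,
after relabeling, in $\{12,13,23,123\}$, $\{1,12,13\}$, $\{1,2,12\}$ or $\{1,2,3\}$. The second and fourth of these are
two-level, and the third is all-but-one of order two. The table now follows from the three theorems.

Minimum cuts can be computed in polynomial time, so only $\kappa$ needs comment. Identify $\cV_0$ with the plane
$\F_2^2$, the parts $\cV_1,\cV_2,\cV_3$ with its three lines, and $\cV_*$ with the zero subspace. The weights of
definition \ref{def:shared} are then exactly $d(S,S')$. This function is submodular on pairs of subspaces, because
dimension is modular and
\[
(S\cap S')+(T\cap T')\subseteq(S+T)\cap(S'+T').
\]
It remains submodular when one argument is fixed. Kolmogorov, Thapper and \v{Z}ivn\'y \cite{KTZ} proved that a sum of
submodular functions of bounded arity on a fixed finite lattice is minimized in polynomial time by its basic linear
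programming relaxation. This applies to $\kappa$. \qed

\subsection{Corollary \ref{cor:more}}

For part 1, apply lemma \ref{lem:entropy} with $m=4$ and then theorem \ref{thm:hard}. We obtain one graph, with
capacities and rates linear in $h$, on which the rates lie in the capacity region exactly when
$h\in\overline\Gamma{}_4^*$. A finite list of linear inequalities would make this cone polyhedral, and Mat\'u\v{s}
\cite{Matus} proved that it is not.

Next choose an entropy vector $h$ that violates Ingleton's inequality, which is a linear inequality satisfied by the
ranks of any four subspaces \cite{HRSV}. The corresponding vector $\bR'$ lies in the capacity region. Suppose linear
codes approached it. By (\ref{eqn:data}) and (\ref{eqn:decodable}), their signals $D_\cI$ would satisfy the hypotheses
of (\ref{eqn:close}) below, with an error term that is an arbitrarily small multiple of $n$. All the variables there
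would be linear functions of a uniform vector. So $h$ would be a limit of multiples of rank functions, a contradiction.

For part 2 it suffices, by lemma \ref{lem:entropy} and Yashfe's theorem, to show that for integer $\bR^*$ the
$\bR^*$-multicast region is the capacity region of the combination network with parameter $\bR^*$. This is the principle
used in \cite{GT} for $L=3$. The combination network is itself a broadcast channel that achieves $\bR^*$, which gives one
inclusion.

For the other, take any channel whose capacity region contains $\bR^*$. Use a channel code of block length $n$ and rates
$(1-\epsilon)\bR^*$ to carry the link signals of a network code of block length $\lfloor(1-\epsilon)n\rfloor$. Add
independent uniform offsets, known to all terminals, to these signals. The inputs of the channel code are then
independent and uniform, so the overall error probability is at most the sum of the two error probabilities. Some fixed
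choice of offsets does at least as well. Now let $\epsilon\to0$. \qed

\section{Appendix}

The first lemma is the full-rank case of the minimax theorem of Iwata and Murota \cite{IM}; see also \cite{HI}.

\begin{lemma}\label{lem:IM}
Let ${\bf C}_{ab}$ be $2\times2$ matrices over a field $\F$ and let $x_{ab}$ be distinct indeterminates. The block matrix
$(x_{ab}{\bf C}_{ab})$ has full column rank over the field of rational functions if and only if
\[
\sum_a\dim\Big(\sum_b{\bf C}_{ab}Q_b\Big)\ \ge\ \sum_b\dim Q_b
\]
for every choice of subspaces $Q_b\subseteq\F^2$.
\end{lemma}

The next is a form of Shearer's inequality.

\begin{lemma}\label{lem:shearer}
In the notation of section \ref{sec:converse},
$H({\bf W}|{\bf B})+H({\bf W}'|{\bf B})\le\sum_{i=1}^3H({\bf W}^{(i)}|{\bf B})$.
\end{lemma}

\begin{proof}
List the messages with the non-private ones first. Let $\eta_\cI$ be the entropy of $W_\cI$ given $\bf B$ and all earlier
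messages. The chain rule gives $H({\bf W}^{(i)}|{\bf B})\ge\sum_{\cI\ni i}\eta_\cI$. Summing over $i$ counts each private
message once and each other message at least twice. The left side of the lemma counts them exactly once and twice.
\end{proof}

The next is Marton's coding scheme \cite{Marton}, applied to the broadcast channel formed by a network.

\begin{lemma}\label{lem:marton}
Fix encoding maps of block length $n$ at all nodes other than the source. Let the signals leaving the source be functions
of finite random variables ${\bf U}=(U_\cI)_{\cI\in\cM}$, and put $\tau=\sum_\cI H(U_\cI)-H({\bf U})$. Then $\cC(\cN)$
contains the vector with entries
\[
\frac1n\max\Big\{0,\ \min_{i\in\cI}I(U_\cI;Y_i)-\tau\Big\}.
\]
\end{lemma}

\begin{proof}
Use the fixed maps $k$ times and fix $\delta>0$. For each value of each message $W_\cI$, draw a list of
$2^{k(\tau+\delta)}$ independent sequences of length $k$, with entries drawn independently from the law of $U_\cI$. For
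every subfamily of $\bf U$, the sum of the entropies exceeds the joint entropy by at most $\tau$. By the multivariate
covering lemma \cite[Lemma 8.2]{EK}, with probability tending to one the lists indexed by the actual messages contain a
jointly typical tuple. The source applies its functions to this tuple, symbol by symbol. By the packing lemma
\cite[Lemma 3.1]{EK}, sink $i\in\cI$ identifies the list that was used for $W_\cI$, provided that
$nR_\cI+\tau+\delta<I(U_\cI;Y_i)$. Messages of rate zero need no decoding. Let $\delta\to0$.
\end{proof}

The following construction is a variant of those in \cite{CG} and \cite{ESG}. We give a full proof because we need a
combination network with exactly the stated capacities.

\begin{lemma}\label{lem:entropy}
Let $h$ be a function on the nonempty subsets of $\{1,\dots,m\}$ with $0\le h(S)\le\rho$ for all $S$, where
$\rho=h(\{1,\dots,m\})$. There are a combination network $\cN_h$ and a vector $\bR_h$ such that $\bR_h\in\cC(\cN_h)$ if
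and only if $h\in\overline\Gamma{}_m^*$. The graph and the message set depend only on $m$. The capacities and rates are
integer linear forms in $h$.
\end{lemma}

\begin{proof}
There is a message $M_0$ of rate $\rho$, and there are messages ${\bf M}=(M_1,\dots,M_m)$ of rates $h(1),\dots,h(m)$. All
links see the source. They are $P$, of capacity $\sum_ih(i)$; $T_i$, of capacity $h(i)$, for each $i$; and $F_S$ and
$E_S$, of capacities $h(S)$ and $\rho-h(S)$, for each nonempty $S$. Write $T_S=(T_i)_{i\in S}$ and
$M_S=(M_i)_{i\in S}$. There are three kinds of sink.
\begin{itemize}
\item One sink sees $P$ and wants $\bf M$.
\item For each $S$, one sink sees $(T_S,F_S)$ and wants $M_S$.
\item For each $S$, one sink sees $(P,T_S,E_S)$ and wants $M_0$.
\end{itemize}
Distinct links are seen by distinct sets of sinks, so this is a combination network whose other links have capacity
zero.

For the converse, suppose that each message has entropy at most $n$ times its stated rate, and that
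$H(M_0,{\bf M})\ge n(\rho+\sum_ih(i))-\gamma$. Suppose also that each link has entropy at most $n$ times its capacity,
and that what each sink wants has entropy at most $\gamma$ given what it sees. We claim that
\begin{equation}\label{eqn:close}
nh(S)-4\gamma\le H(T_S|{\bf M})\le nh(S)+2\gamma\qquad\text{for all }S.
\end{equation}
At a sink of the second kind, $I(M_S;T_S,F_S)\ge n\sum_{i\in S}h(i)-2\gamma$. Subtracting this from the capacity bound on
$H(T_S,F_S)$ gives $H(T_S,F_S|M_S)\le nh(S)+2\gamma$, which implies the upper bound. In the same way the first sink gives
$H(P|{\bf M})\le2\gamma$. At a sink of the third kind,
\[
n\rho-2\gamma\le I(M_0;P,T_S,E_S|{\bf M})\le2\gamma+H(T_S|{\bf M})+n(\rho-h(S)),
\]
which is the lower bound.

If $\bR_h\in\cC(\cN_h)$, Fano's inequality supplies codes that meet these hypotheses with $\gamma/n$ arbitrarily small.
The function $S\mapsto H(T_S|{\bf M})$ is an average of entropy vectors. Since $\overline\Gamma{}_m^*$ is a closed convex
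cone, (\ref{eqn:close}) shows that it contains $h$.

For the direct part, let $h\in\overline\Gamma{}_m^*$ and $\epsilon>0$. Choose $V_1,\dots,V_m$ with
$|H(V_S)-h(S)|\le\epsilon$ for all $S$. For large $n$, let $\cal T$ be a type class of sequences $\bf v$ of length $n$
whose type tends to the law of $(V_1,\dots,V_m)$. The standard counting estimates give
$|{\cal T}|\ge2^{n(\rho-2\epsilon)}$. They also allow us to assign two binary names for each $S$:
\begin{itemize}
\item a name of $\lfloor nh(S)\rfloor+\lceil3n\epsilon\rceil$ bits that identifies the projection ${\bf v}_S$;
\item a name of $\lfloor n(\rho-h(S))\rfloor+\lceil3n\epsilon\rceil$ bits that identifies $\bf v$ once ${\bf v}_S$ is
known.
\end{itemize}
By the pigeonhole principle there is a subset of $\cal T$, of size at least $2^{n(\rho-2^{m+3}\epsilon)}$, on which the
last $\lceil3n\epsilon\rceil$ bits of each of these $2(2^m-1)$ names are constant. Let $M_0$ select $\bf v$ from this
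subset, and drop the constant bits. Send the first name on $F_S$ and the second on $E_S$. Let $M_i$ be a string of
$\lfloor nh(i)\rfloor$ bits, and send $P={\bf M}$ and $T_i=M_i\oplus F_{\{i\}}$.

A sink of the second kind learns ${\bf v}_S$, hence each $F_{\{i\}}$ with $i\in S$, and hence $M_S$. A sink of the third
kind learns each $F_{\{i\}}$ with $i\in S$, hence ${\bf v}_S$, and hence $\bf v$. There are no errors. Letting
$\epsilon\to0$ gives $\bR_h\in\cC(\cN_h)$.
\end{proof}

\begin{lemma}\label{lem:families}
A message set that is not wide is two-level or all-but-one.
\end{lemma}

\begin{proof}
The sizes of its members differ by at most one. Suppose two sizes occur. Then every smaller member is contained in every
larger member. If there is only one smaller member, the set is two-level. If there are at least two, every larger member
equals their union, and the set is all-but-one.

Suppose all members have the same size. The case of a single member is trivial, so take distinct members $\cI$ and $\cJ$
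and put ${\cal K}=\cI\cap\cJ$ and ${\cal U}=\cI\cup\cJ$. A member that misses some $x\in{\cal K}$ must contain the rest
of $\cI$ and the rest of $\cJ$, so it equals ${\cal U}\setminus\{x\}$. If there is no such member, the set is two-level.
If there is one, no member can equal ${\cal K}\cup\{y\}$ with $y\notin{\cal U}$, because $x$ and $y$ would both lie
outside ${\cal U}\setminus\{x\}$. So all members are contained in $\cal U$, and the set is all-but-one.
\end{proof}

\end{document}
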